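\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\title{\bf Reflection matrices for the fusion hierarchy of Temperley-Lieb $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All constant solutions of the reflection equation are determined, at every fusion level, for the Temperley-Lieb $R$-matrices attached to an invertible $n\times n$ matrix, when $q$ is not a root of unity. They form three explicit families. Fusion of the fundamental $K$-matrices gives all of them if $n=2$, but not if $n\geq3$. Every solution is Yang-Baxterized, and a new boundary term for the fused spin chain is obtained.
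\end{abstract}

\section{Introduction}

An invertible $n\times n$ matrix $b$ defines a representation of the Temperley-Lieb (TL) algebra on the tensor powers of $V=\C^n$, and hence an $R$-matrix and an integrable spin chain \cite{Ku}. Integrable boundaries for such a chain come from solutions of the reflection equation \cite{Ch,Sk}. Set
\begin{equation}\label{tau}
M=b\,(b^{-1})^t,\qquad \tau(f)=\tr(fM),\qquad \tau(\I)=-(q+q^{-1}).
\end{equation}
Avan, Kulish and Rollet \cite{AKR} classified the constant scalar solutions. These are the matrices $\kappa$ such that
\begin{equation}\label{quad}
q\,\kappa^2+\tau(\kappa)\,\kappa\in\C\,\I .
\end{equation}
Solutions with spectral parameter were computed by Lima-Santos \cite{LS}, and TL representations of Hadamard type were treated in \cite{AKR2}.

This $R$-matrix is the first member of a hierarchy. Fusion \cite{KRS} produces, for each $k\geq1$, an $R$-matrix on the image $V_k\subset V^{\otimes k}$ of the Jones-Wenzl projector (see \cite{dL} for a recent account). For $n=2$ it is the spin $k/2$ $R$-matrix of $U_q(sl(2))$. For $n\geq3$ the dimension of $V_k$ grows exponentially with $k$. Reflection matrices can be fused as well \cite{MN2,KS,DKM}, but fusion need not give all of them. Kulish, Sasaki and Schwiebert \cite{KSS} asked whether higher spin solutions can exist that do not come from a universal one, and found none for spin $1$ of $U_q(sl(2))$. We know of no classification for $n\geq3$ and $k\geq2$.

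Here we give the classification for all $b$ and all $k$, assuming that $q$ is not a root of unity. The result of \cite{AKR} is the case $k=1$. There are three families:
\begin{itemize}
\item the matrices fused from $k$ copies of a solution of (\ref{quad});
\item for even $k$, the alternating products of a matrix $g$ and its inverse, where
\begin{equation}\label{G}
\tau(g)=\tau(g^{-1})=0
\end{equation}
and no polynomial equation is imposed on $g$;
\item a union of linear spaces of square-zero matrices, indexed by subspaces of $V$.
\end{itemize}
For $n=2$ the first family contains the other two. For $n\geq3$ and $k\geq2$ it does not. In particular the second family consists of invertible matrices and has $n^2-2$ parameters, while the first has at most $n^2/2+1$.

Section 2 sets up fusion and proves two lemmas. In Section 3 the solutions are identified with the characters of a subalgebra of the fundamental reflection equation algebra. These characters are computed, and the outcome is stated in Proposition \ref{main}. Section 4 introduces the spectral parameter and discusses spin chains.

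\section{Temperley-Lieb Algebra and Fusion}

\subsection{Fused $R$-matrices}

Throughout, $n\geq2$, $q$ is not a root of unity, and a square root $q^{1/2}$ is fixed. Define
\[
\cup=\sum_{c,d}b_{cd}\,e_c\otimes e_d\in V\otimes V,\qquad \cap(v\otimes w)=v^tb^{-1}w,\qquad X=\cup\cap .
\]
We write $f_1$ for a matrix $f$ acting on the first factor. Then $\cap f_1\cup=\tau(f)$ and $Xf_1X=\tau(f)X$. The $R$-matrix in braid form is $\check R=q+X$, and we put $\sigma=q^{-1/2}\check R$. The operators $X_i,\check R_i,\sigma_i,\cap_i$ act on the factors $i,i+1$.

A \emph{TL map} is a linear combination of compositions of cups and caps, tensored with identities. For tensor powers $U,W$ of $V$, let $\sigma_{U,W}:U\otimes W\to W\otimes U$ be the product of $\sigma$'s that crosses the two blocks. Let $\cup_U\in U\otimes U$ be the nested product of cups. We use the following standard facts \cite{KL,MV}.

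\medskip\noindent
(T1) TL maps slide through the crossings $\sigma_{U,W}$.

\smallskip\noindent
(T2) The Jones-Wenzl projector $p_k$ has image $V_k=\bigcap_i\ker\cap_i\subset V^{\otimes k}$, on which every $\sigma_i$ equals $q^{1/2}$. With $U=V^{\otimes k}$ one has $(p_k\otimes1)\cup_U=(1\otimes p_k)\cup_U$. The dimensions $d_k=\dim V_k$ obey $d_0=1$, $d_1=n$, $d_{k+1}=nd_k-d_{k-1}$.

\smallskip\noindent
(T3) One has $V_k\otimes V_l\simeq V_{|k-l|}\oplus V_{|k-l|+2}\oplus\dots\oplus V_{k+l}$. Any tensor product $U$ of such spaces decomposes as $\bigoplus_lV_l\otimes H_l(U)$, where $H_l(U)$ is the space of TL maps $V_l\to U$. The TL endomorphisms of $U$ form the algebra $TL(U)=\bigoplus_l\I\otimes\End H_l(U)$. Its commutant is therefore the sum of the $\End(V_l)$ over those $l$ that occur in $U$. For $U=V^{\otimes N}$, the algebra $TL(U)$ is generated by the $\sigma_i$.

\medskip
The \emph{fused $R$-matrix} $\RR$ is the restriction of $\sigma_{V^{\otimes k},V^{\otimes k}}$ to $V_k\otimes V_k$. The next lemma is due to Lehrer and Zhang \cite{LZ} when $q$ is an indeterminate. We need it for a numerical value of $q$, so we give a proof.

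\begin{lemma}\label{gen}
For $m\geq2$ the operators $\RR_1,\dots,\RR_{m-1}$ generate $TL(V_k^{\otimes m})$.
\end{lemma}

\begin{proof}
Call $\mathcal G_m$ the algebra they generate. The full twist $(\RR_1\cdots\RR_{m-1})^m$ acts on the component $V_l\otimes H_l$ by $\theta_l\theta_k^{-m}$, where $\theta_l=(-1)^lq^{l(l+2)/2}$ \cite{KL}. These numbers are distinct for $l$ of fixed parity, so $\mathcal G_m$ contains the projectors on the components. This settles $m=2$. For $m\geq3$ it remains, by Burnside's theorem, to show that $\mathcal G_m$ acts irreducibly on
\[
H_l(V_k^{\otimes m})=\bigoplus_jH_j(V_k^{\otimes(m-1)})\otimes H_l(V_j\otimes V_k).
\]
The nonzero summands are labelled by a progression of step $2$. By induction they are simple and pairwise non-isomorphic over $\mathcal G_{m-1}$. Any submodule is thus a sum of some of them, and it is enough to link two neighbours $j$ and $j+2$.

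Take $i=\min(j+k,(m-2)k)$. Then $V_i$ occurs in $V_k^{\otimes(m-2)}$, and both $V_j$ and $V_{j+2}$ occur in $V_i\otimes V_k$. Take $t=\min(2k,l+i)$. The projector on $V_t$ in the last two factors belongs to $\mathcal G_m$. It acts on $H_l(V_i\otimes V_k\otimes V_k)$, which has a basis labelled by the intermediate $V_{j'}\subset V_i\otimes V_k$. Up to nonzero factors, each of its matrix elements is a product of two tetrahedral nets with vertices $(i,k,j')$, $(j',k,l)$, $(k,k,t)$, $(i,t,l)$.

By the formula of \cite{KL,MV}, such a net is a nonzero multiple of
\[
\sum_{\max a_\alpha\leq z\leq\min b_\beta}\frac{(-1)^z\,[z+1]!}{\prod_{\alpha=1}^4[z-a_\alpha]!\,\prod_{\beta=1}^3[b_\beta-z]!},\qquad [z]=\frac{q^z-q^{-z}}{q-q^{-1}} .
\]
Here the twelve differences $b_\beta-a_\alpha$ are the numbers $(x+x'-x'')/2\geq0$, with $x,x',x''$ the three labels at a vertex. Since $t=k+k$ or $t=l+i$, one difference is zero. The sum then has a single term and does not vanish. All matrix elements of the projector are therefore nonzero, which links $j$ and $j+2$ in both directions.
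\end{proof}

\subsection{The fusion product}

Let $U,W$ be tensor powers of $V$. For $f\in\End\,U$ and $h\in\End\,W$ set
\begin{equation}\label{star}
f\star h=(f\otimes1)\,\sigma_{W,U}\,(h\otimes1)\,\sigma_{U,W},\qquad \hat f=(f\otimes1)\cup_U .
\end{equation}
This is the fusion product of \cite{DKM}, and it underlies the braided groups of \cite{Ma}. The map $f\mapsto\hat f$ is a bijection from $\End\,U$ to $U\otimes U$. For matrices with entries in an algebra, $\otimes$ and $\star$ multiply the entries in the order written.

\begin{lemma}\label{starl}
The product $\star$ is associative. For $a,a'\in TL(U)$ and $c,c'\in TL(W)$,
\begin{equation}\label{nat}
(a\otimes c)(f\star h)(a'\otimes c')=(afa')\star(chc').
\end{equation}
Moreover
\begin{equation}\label{hat}
\widehat{f\star h}=(1\otimes1\otimes\sigma_{U,W})(1\otimes\sigma_{W,U}^{-1}\otimes1)(\hat f\otimes\hat h),
\end{equation}
so that $\star:\End\,U\otimes\End\,W\to\End(U\otimes W)$ is bijective.
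\end{lemma}

\begin{proof}
Associativity follows from the braid relations, since the inserted matrices always act on the leftmost block. Equation (\ref{nat}) follows from (T1). So do the identities
\begin{align*}
(\sigma_{U,W}\otimes1)(1\otimes\cup_W)&=(1\otimes\sigma_{U,W}^{-1})(\cup_W\otimes1),\\
(\sigma^{-1}_{U,W}\otimes1)(1\otimes\cup_U)&=(1\otimes\sigma_{U,W})(\cup_U\otimes1).
\end{align*}
The first gives
$\widehat{f\star h}=f_1(\sigma_{W,U}\otimes1\otimes1)(1\otimes\sigma_{U,W}^{-1}\otimes1)(\hat h\otimes\cup_U)$.
Apply the second, and then the first with $U$ and $W$ exchanged. This moves $\cup_U$ to the left of $\hat h$ and gives (\ref{hat}).
\end{proof}

By induction, the $\star$-product of $k$ matrices $f^{(i)}\in\End\,V$ equals
$f_1^{(1)}(\sigma_1f_1^{(2)})\cdots(\sigma_{k-1}\cdots\sigma_1f_1^{(k)})$ multiplied on the right by the positive half twist. On $V_k$ this reads
\begin{equation}\label{word}
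f^{(1)}\star\dots\star f^{(k)}\big|_{V_k}=f^{(1)}_1(\check R_1f^{(2)}_1)(\check R_2\check R_1f^{(3)}_1)\cdots(\check R_{k-1}\cdots\check R_1f^{(k)}_1)\big|_{V_k}.
\end{equation}

\section{Classification of the constant solutions of the fused reflection equation}

We identify $\End\,V_k$ with $p_k\End(V^{\otimes k})p_k$ and look for all $K\in\End\,V_k$ such that
\begin{equation}\label{RE}
\RR\,K_1\,\RR\,K_1=K_1\,\RR\,K_1\,\RR .
\end{equation}
Equivalently, $K\star K$ commutes with $\RR$.

\subsection{Reduction to characters}

Let $\A=\bigoplus_N\A_N$ be the graded algebra generated by the entries of an $n\times n$ matrix $\KK$, with the relations $[\sigma,\KK\star\KK]=0$. This is the reflection equation algebra for $k=1$. Write $\A^{(k)}=\bigoplus_m\A_{km}$. A character is a unital homomorphism to $\C$.

\begin{lemma}\label{dual}
The map $\chi\mapsto\chi(\KK^{\star N})$ is a bijection from the linear forms on $\A_N$ onto the commutant of $TL(V^{\otimes N})$.
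\end{lemma}

\begin{proof}
A linear form on the degree $N$ part of the free algebra is a tensor $Y\in(\End\,V)^{\otimes N}$. It sends $\KK^{\star N}$ to the $\star$-product $\Phi(Y)$ of the factors of $Y$, and $\Phi$ is bijective by Lemma \ref{starl}. By (\ref{nat}),
\[
[\sigma_i,\KK^{\star N}]=\KK^{\star(i-1)}\star[\sigma,\KK\star\KK]\star\KK^{\star(N-i-1)} .
\]
Since $\star$ is bijective, $\Phi(Y)$ commutes with $\sigma_i$ exactly when $Y$ annihilates the relations placed at positions $i,i+1$.
\end{proof}

In particular $\KK^{\star k}$ commutes with $p_k$. Let $\KK^{[k]}$ be its restriction to $V_k$. By (\ref{nat}), $(\KK^{[k]})^{\star m}$ is the restriction of $\KK^{\star km}$ to $V_k^{\otimes m}$. For $m=2$ this shows that $\KK^{[k]}$ satisfies (\ref{RE}). Hence $\chi(\KK^{[k]})$ is a solution for every character $\chi$ of $\A^{(k)}$.

The entries of $\KK^{[k]}$ span only a part of $\A_k$ when $k\geq2$. The converse holds nevertheless.

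\begin{lemma}\label{char}
Every solution of (\ref{RE}) equals $\chi(\KK^{[k]})$ for exactly one character $\chi$ of $\A^{(k)}$.
\end{lemma}

\begin{proof}
Let $K$ be a solution and $m\geq2$. By (\ref{nat}), $K^{\star m}$ commutes with all $\RR_i$. By Lemma \ref{gen} it commutes with $TL(V_k^{\otimes m})$. Because $m\geq2$, the spaces $V_k^{\otimes m}$ and $V^{\otimes km}$ contain the same $V_l$, namely all those with $l\leq km$ and $l\equiv km \bmod 2$. By (T3), restriction identifies their two commutants. Lemma \ref{dual} now gives a unique linear form $\chi_m$ on $\A_{km}$ with $\chi_m((\KK^{[k]})^{\star m})=K^{\star m}$. As $\star$ is injective, this means
\[
\chi_m(x_1\cdots x_m)=K(x_1)\cdots K(x_m)
\]
for all entries $x_i$ of $\KK^{[k]}$, where $K(x)$ is the corresponding entry of $K$. The uniqueness of $\chi_m$ shows that these products span $\A_{km}$. The $\chi_m$ therefore define a multiplicative form $\chi_*$ on the ideal $\bigoplus_{m\geq2}\A_{km}$ of $\A^{(k)}$. Any character with $\chi(\KK^{[k]})=K$ must extend $\chi_*$.

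If $K=0$, then $\chi_*=0$, and the only extension is the character vanishing in positive degrees. Otherwise choose an entry $x$ with $K(x)\neq0$ and put $z=x^2$. The only possible extension is $\chi(y)=\chi_*(yz)/\chi_*(z)$. Evaluating $\chi_*(zyz)$ in two ways gives $\chi_*(yz)=\chi_*(zy)$. Evaluating $\chi_*(zyy'z)$ in two ways then gives $\chi(yy')=\chi(y)\chi(y')$. Finally $\chi(y)=K(y)$ for each entry $y$ of $\KK^{[k]}$.
\end{proof}

To compute the characters we repeat the calculation of \cite{Ku,AKR} with non-commuting entries. Put $c_1=\tau(\KK)\in\A_1$. Substituting $\check R=q+X$ turns the relations of $\A$ into
\[
X\,(q\KK^2+c_1\KK)_1=(q\KK^2+\KK c_1)_1\,X .
\]
Since $b$ is invertible, $Xf_1=f'_1X$ holds if and only if $f=f'$ is a scalar matrix. The relations are thus equivalent to
\begin{equation}\label{rel}
c_1\KK=\KK c_1,\qquad \KK^2+q^{-1}c_1\KK=c_2\,\I\quad\text{for some }c_2\in\A_2 .
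\end{equation}
The element $c_1$ is central. So is $c_2$, being a polynomial in $\KK$ with central coefficients.

\begin{lemma}\label{ext}
Let $z\in\A_r$ be central, $r\geq1$, and let $\chi$ be a character of $\A^{(k)}$. If $\chi(z^k)=0$, then $\chi$ vanishes on $z\A\cap\A^{(k)}$. If $\chi(z^k)\neq0$, then $\chi$ extends to a character of $\A^{(l)}$, where $l=\gcd(r,k)$.
\end{lemma}

\begin{proof}
For homogeneous $zy\in\A^{(k)}$ one has $\chi(zy)^k=\chi(z^k)\chi(y^k)$, which proves the first claim. For the second, choose $t\neq0$ with $t^{k/l}=\chi(z^{k/l})$. Given a homogeneous $y\in\A^{(l)}$, choose $j\geq0$ with $yz^j\in\A^{(k)}$ and set $\chi(y)=t^{-j}\chi(yz^j)$. The integer $j$ is unique modulo $k/l$, so this is well defined. It is multiplicative because $z$ is central.
\end{proof}

The problem now splits into three cases:

\smallskip
$a$: $\chi(c_1^k)\neq0$, or else $k$ is odd and $\chi(c_2^k)\neq0$.

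$b$: $\chi(c_1^k)=0$, $k$ is even and $\chi(c_2^k)\neq0$.

$c$: $\chi(c_1^k)=\chi(c_2^k)=0$.

\subsection{Fused $K$-matrices}

In case $a$, Lemma \ref{ext} extends $\chi$ to all of $\A$. Then $\kappa=\chi(\KK)$ satisfies (\ref{quad}), and
\begin{equation}\label{I}
\chi(\KK^{\otimes k})=\kappa^{\otimes k},\qquad K=\kappa^{\star k}\big|_{V_k}.
\end{equation}
Conversely, every solution of (\ref{quad}) defines a character of $\A$, and hence a solution (\ref{I}). We call these solutions \emph{fused}.

By \cite{AKR}, the solutions of (\ref{quad}) are the matrices
\begin{equation}\label{AKR}
\kappa=\lambda\I+BA^t,\qquad A^tB=(\mu-\lambda)\I,\qquad \tau(BA^t)=q^{-1}\lambda-q\mu ,
\end{equation}
where $A,B$ are $n\times r$ matrices of rank $r\leq n/2$. They depend on at most $2r(n-r)+1\leq n^2/2+1$ parameters.

\subsection{Alternating $K$-matrices}

In case $b$, Lemma \ref{ext} extends $\chi$ to $\A^{(2)}$, with $s=\chi(c_2)\neq0$. The extension vanishes on $c_1\A_1$, since $\chi(c_1x)^k=\chi(c_1^k)\chi(x^k)=0$. For $x,w\in\A_1$, relation (\ref{rel}) gives the matrix identity
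\begin{equation}\label{rank}
\chi(x\KK)\,\chi(\KK w)=\chi(x\KK^2w)=s\,\chi(xw)\,\I .
\end{equation}
As $\chi(\KK^2)=s\I\neq0$, there are $x_0,w_0\in\A_1$ with $s\chi(x_0w_0)=1$. By (\ref{rank}) the matrix $g=\chi(\KK w_0)$ is invertible, and $g^{-1}=\chi(x_0\KK)$. Moreover
\[
\tau(g)=\chi(c_1w_0)=0,\qquad\tau(g^{-1})=\chi(x_0c_1)=0 .
\]
Taking $w=w_0$ in (\ref{rank}) gives $\chi(x\KK)=s\chi(xw_0)g^{-1}$. Letting $x$ run over the entries of $\KK$, we obtain
\begin{equation}\label{II}
\chi(\KK\otimes\KK)=s\,g\otimes g^{-1},\qquad K=s^{k/2}\,(g\star g^{-1})^{\star k/2}\big|_{V_k}.
\end{equation}

Conversely, let $g$ satisfy (\ref{G}) and let $s\neq0$. The assignment
\begin{equation}\label{two}
\KK\mapsto g\otimes E_{12}+s\,g^{-1}\otimes E_{21}\in\End\,V\otimes\End\,\C^2
\end{equation}
satisfies (\ref{rel}) with $c_1=0$ and $c_2=s$. Elements of even degree act diagonally on $\C^2$, and their first diagonal entry is the character in (\ref{II}). So (\ref{II}) is a solution. It is invertible, being the restriction of an invertible operator to an invariant subspace.

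For $k=2$ and $s=1$, formula (\ref{word}) gives
\begin{equation}\label{k2}
K=(q+X^g)\big|_{V_2},\qquad X^g=g_1Xg_1^{-1}.
\end{equation}
Condition (\ref{G}) says that $XX^g=X^gX=0$. Thus $X_1$ and $X_1^g$ are the two end generators of a forked, or type $D$, TL algebra \cite{Gr}. This family was suggested by the graph $D_\infty$ in the classification of quantum homogeneous spaces of $SU_q(2)$ \cite{DCY}.

The equations $\tau(g)=0$ and $\det g\cdot\tau(g^{-1})=0$ are affine in the last column of $g$. Their solutions are therefore found by choosing the other columns and solving two linear equations.

We count them for $n\geq3$. A traceless matrix is similar to one with zero diagonal, so in some basis all diagonal entries of $M$ equal $\tau(\I)/n\neq0$. In this basis
\[
g_0=\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1}),\qquad\zeta=e^{2\pi i/n},
\]
satisfies (\ref{G}), and $g_0^2$ is not scalar. The matrices $M$ and $g_0^{-1}Mg_0^{-1}$ have non-proportional diagonals, so the two conditions (\ref{G}) have independent differentials at $g_0$. Hence (\ref{G}) defines a non-empty hypersurface in the invertible part of the hyperplane $\tau(g)=0$. Its dimension is $n^2-2$. Rescaling $g$ does not change $K$, and $s$ supplies one parameter in exchange.

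As an example take $n=3$ and $b=\I$, so that $q+q^{-1}=-3$ and $V_2$ is the space of traceless $3\times3$ matrices $Z$. Then $K(Z)=qZ+\tr(g^{-1}Z)\,g$ solves (\ref{RE}) whenever $\tr\,g=\tr\,g^{-1}=0$.

\subsection{Square-zero $K$-matrices}

In case $c$, Lemma \ref{ext} shows that $\chi$ factors through $\A/(c_1,c_2)$. This is the free algebra divided by $\tau(\KK)=0$ and $\KK^2=0$. A character of the part of the free algebra in degrees divisible by $k$ is given by an arbitrary vector
\[
y=\chi(\hat\KK^{\otimes k})\in V^{\otimes2k}.
\]
One has $\tau(f)=\cap\hat f$ and $\widehat{fh}=\cap_2(\hat f\otimes\hat h)$. The character thus annihilates the relations if and only if $y^{\otimes m}\in V_{2km}$ for all $m$, that is,
\begin{equation}\label{null}
y\in V_{2k},\qquad\cap_{2k}(y\otimes y)=0 .
\end{equation}

By (\ref{hat}), $\widehat{\chi(\KK^{\star k})}$ is obtained from $y$ by a braid with as many positive as negative crossings. Such a braid is the identity on $V_{2k}$. Since $V_{2k}\subset V_k\otimes V_k$, we conclude from (T2) that $\hat K=y$.

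For a subspace $E\subset V$ put $E^\perp=\{w:\cap(w\otimes E)=0\}$. Taking for $E$ the smallest subspace with $y\in E\otimes V^{\otimes(2k-1)}$, we see that the nonzero solutions of (\ref{null}) are the nonzero elements of the spaces
\begin{equation}\label{III}
\mathcal N_E=V_{2k}\cap\big(E\otimes V^{\otimes(2k-2)}\otimes E^\perp\big),\qquad 0<\dim E<n .
\end{equation}
If $\hat K\in\mathcal N_E$, then $\mathrm{Im}\,K\subset E\otimes V^{\otimes(k-1)}\subset\ker K$, so $K^2=0$.

\begin{lemma}\label{dim}
For $n\geq3$, $k\geq2$ and $e=\dim E$, one has $\dim\mathcal N_E=(e(n-e)-1)\,d_{2k-2}$.
\end{lemma}

\begin{proof}
Let $W_0=\C$ and $W_j=V_j\cap(E\otimes V^{\otimes(j-1)})$. For a subspace $F\subset V$, let $\gamma_{j,F}:W_j\otimes F\to W_{j-1}$ contract the last two factors. Its kernel is $W_{j+1}\cap(V^{\otimes j}\otimes F)$.

Suppose that $0\neq v\in F$ and that $\gamma_{j-1,v^\perp}$ is onto. We claim that $\gamma_{j,F}$ is onto. Given $T\in W_{j-1}$, choose $w$ with $\cap(w\otimes v)=1$. Subtract from $T\otimes w$ an element of $W_{j-1}\otimes v^\perp$ with the same contraction. The result $T'$ lies in $W_j$, and $\gamma_{j,F}(T'\otimes v)=T$.

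The map $\gamma_{1,F}$ is onto when $\cap(E\otimes F)\neq0$, and this fails for at most one hyperplane $F$. So $\gamma_{2,F}$ is onto whenever $\dim F\geq2$. Hyperplanes have dimension at least $2$, so $\gamma_{j,F}$ is onto for all $j\geq3$ and $F\neq0$.

Taking $F=V$ gives $\dim W_j=ed_{j-1}-d_{j-2}$ for $j\geq2$. Taking $F=E^\perp$ and $j=2k-1$ gives
\[
\dim\mathcal N_E=(n-e)\dim W_{2k-1}-\dim W_{2k-2}=e(n-e)d_{2k-2}-nd_{2k-3}+d_{2k-4}.
\]
The recursion in (T2) completes the proof.
\end{proof}

\subsection{Complete parametrization}

We collect the three cases.

\begin{proposition}\label{main}
Let $b$ be an invertible $n\times n$ matrix, $n\geq2$, such that $q$ is not a root of unity, and let $k\geq1$. A nonzero $K\in\End\,V_k$ solves (\ref{RE}) if and only if it has one of the following forms.
\begin{itemize}
\item[{\rm I.}] $K=\kappa^{\star k}|_{V_k}$, with $\kappa$ given by (\ref{AKR}).
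\item[{\rm II.}] $k$ is even and $K=\nu\,(g\star g^{-1})^{\star k/2}|_{V_k}$, with $\nu\neq0$, $g\in Gl(n)$ and $\tau(g)=\tau(g^{-1})=0$.
\item[{\rm III.}] $\hat K\in\mathcal N_E$ for a subspace $E\subset V$ with $0<\dim E<n$.
\end{itemize}
The matrix $K$ determines $\kappa$ up to a $k$-th root of unity, and $g$ up to a scalar factor. Types II and III are disjoint. A solution of type II is fused if and only if $g^2$ is scalar. A solution of type III is fused if and only if $\hat K$ is the $k$-th tensor power of a vector of $V\otimes V$.
\end{proposition}

\begin{proof}
The list follows from Lemma \ref{char} and Sections 3.2--3.4. Solutions of type II are invertible and those of type III are nilpotent. By the uniqueness in Lemma \ref{char}, $K$ determines the tensor $\chi(\KK^{\otimes k})$. In the three cases this tensor is $\kappa^{\otimes k}$, $\nu(g\otimes g^{-1})^{\otimes k/2}$ and (after applying hats) $\hat K$. Comparing them gives the uniqueness statements and both ``only if'' statements.

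Conversely, if $g^2$ is scalar, then $g$ solves (\ref{quad}) and $g^{-1}$ is proportional to $g$. If $\hat K=\hat\kappa^{\otimes k}$ satisfies (\ref{null}), then $\tau(\kappa)=0$ and $\kappa^2=0$, so $\kappa$ solves (\ref{quad}). In both cases $K$ is fused.
\end{proof}

\begin{corollary}
Let $k\geq2$. All solutions of (\ref{RE}) are fused if and only if $n=2$. All invertible solutions are fused if and only if $n=2$ or $k$ is odd. For $n\geq3$ and $k$ even, the invertible solutions that are not fused form a family of dimension $n^2-2$.
\end{corollary}

\begin{proof}
Let $n\geq3$. The statements on invertible solutions follow from Proposition \ref{main} and the count in Section 3.3. By Lemma \ref{dim}, $\dim\mathcal N_E\geq2$. A sum of two non-proportional $k$-th tensor powers is not a $k$-th tensor power, so every $\mathcal N_E$ contains solutions that are not fused.

Let $n=2$. Since $\det M=1$, the eigenvalues of $M$ are $-q$ and $-q^{-1}$. In an eigenbasis of $M$, conditions (\ref{G}) read
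\[
qg_{11}+q^{-1}g_{22}=0,\qquad qg_{22}+q^{-1}g_{11}=0 .
\]
Thus $g$ is antidiagonal and $g^2$ is scalar.

For type III, $E$ is a line $\C v_1$. The conditions (\ref{null}) force, one factor at a time, $y=v_1\otimes\dots\otimes v_{2k}$ with $\cap(v_i\otimes v_{i+1})=0$ and $\cap(v_{2k}\otimes v_1)=0$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ this means $v_{i+1}\propto bJv_i$, cyclically. Now $(bJ)^2=-\det(b)\,M$, so $v_1$ is an eigenvector of $M^k$. As $q^{2k}\neq1$, it is an eigenvector of $M$. Hence $y\propto(v_1\otimes v_2)^{\otimes k}$, and $K$ is fused.
\end{proof}

The quadratic equation (\ref{quad}) also has a counterpart at level $k$. Every solution satisfies, for some $\lambda,\mu\in\C$,
\begin{equation}\label{poly}
\prod_{i=0}^k\Big(K-q^{k(k-1)/2-2i(k-i)}\,\lambda^i\mu^{k-i}\Big)=0 .
\end{equation}
For type III take $\lambda=\mu=0$. For types I and II, the matrix $\kappa$ or (\ref{two}) has two roots $\lambda,\mu$, and together with the $\check R_i$ it represents the Hecke algebra of type $B$. This algebra is free over $\C[\lambda,\mu]$. For generic $\lambda,\mu$ it is semisimple, with simple modules labelled by pairs of partitions \cite{AK}. The symmetrizer $p_k$ is nonzero only on the pairs of rows $((i),(k-i))$. There $\kappa^{\star k}$, which is $q^{-k(k-1)/2}$ times the product of the Jucys-Murphy elements, acts by the $i$-th root in (\ref{poly}). By freeness the identity holds for all $\lambda,\mu$.

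Some restriction on $q$ is needed in Proposition \ref{main}. For $n=2$ and antisymmetric $b$ one has $q=1$, the matrix $\RR$ is proportional to the permutation, and every $K$ solves (\ref{RE}).

\section{Spectral parameter dependent $K$-matrices}

\subsection{Yang-Baxterization}

Put $\omega(u)=u-u^{-1}$ and $\check R(u)=u\check R-u^{-1}\check R^{-1}=\omega(qu)+\omega(u)X$. The reflection equation with spectral parameter is
\begin{equation}\label{SRE}
\check R(u/w)\,\kappa_1(u)\,\check R(uw)\,\kappa_1(w)=\kappa_1(w)\,\check R(uw)\,\kappa_1(u)\,\check R(u/w).
\end{equation}
We use two solutions of it. The first is known \cite{LM,AKR}. For $\kappa$ as in (\ref{AKR}) and any $\xi\in\C$, it is
\begin{equation}\label{B1}
\kappa(u)=u^2\kappa+u^{-2}(\lambda+\mu-\kappa)+\xi .
\end{equation}
The second is the constant matrix $\kappa(u)=\KK$ with entries in $\A/(c_1)$. In that algebra $X\KK_1X=0$, so
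\[
\KK_1\check R(u)\KK_1=\omega(qu)c_2+\omega(u)\KK_1X\KK_1
\]
commutes with $X$, and (\ref{SRE}) follows.

Both can be fused by the usual procedure \cite{Ch,MN2,BR}, which we recall in order to fix conventions. The hyperoctahedral group acts on sequences $x=(x_1,\dots,x_N)$. Its generator $s_i$ exchanges $x_i$ and $x_{i+1}$, and is assigned the operator $\check R_i(x_{i+1}/x_i)$. The generator $s_0$ inverts $x_1$, and is assigned $\kappa_1(x_1)$. The Yang-Baxter equation and (\ref{SRE}) are the braid relations for these operators. All reduced words of an element $\alpha$ therefore give the same operator $T_\alpha(x)$.

Let $\rho$ send $(x_1,\dots,x_k)$ to $(x_k^{-1},\dots,x_1^{-1})$, and let $\pi$ exchange two blocks of length $k$. Let $x(u)$ be the sequence $x_i=uq^{(k+1)/2-i}$, so that $\rho x(u)=x(1/u)$. Define $\RR(u/w)=T_\pi(x(w),x(u))$ and
\begin{align}
K(u)=T_\rho(x(u))={}&\kappa_1(x_k)\,\big[\check R_1(x_{k-1}x_k)\kappa_1(x_{k-1})\big]\cdots\nonumber\\
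&\cdots\big[\check R_{k-1}(x_1x_k)\cdots\check R_1(x_1x_2)\kappa_1(x_1)\big].\label{Ku}
\end{align}

For $1\leq i<k$ one has $s_{k-i}\rho=\rho s_i$, with lengths adding. On $x(u)$ the generator $s_i$ is assigned $\check R_i(q^{-1})=-\omega(q)X_i$. Hence
\[
X_{k-i}\,K(u)=T_\rho(s_ix(u))\,X_i ,
\]
and $K(u)$ preserves $V_k$. In the same way $\RR(u)$ preserves $V_k\otimes V_k$. Finally $\pi\rho\pi\rho=\rho\pi\rho\pi$. This element has length $4k^2-k(k-1)=2k^2+k(k+1)$, so the lengths add on both sides. It follows that
\begin{equation}\label{FRE}
\RR(u/w)\,K_1(u)\,\RR(uw)\,K_1(w)=K_1(w)\,\RR(uw)\,K_1(u)\,\RR(u/w).
\end{equation}

\begin{proposition}
Every nonzero solution of (\ref{RE}) is, up to a scalar factor, the leading coefficient at $u=\infty$ of a Laurent polynomial solution of (\ref{FRE}).
\end{proposition}

\begin{proof}
For type I, insert (\ref{B1}) in (\ref{Ku}). For types II and III, insert $\kappa(u)=\KK$. The entries of (\ref{Ku}) then have degree $k$ in $\A/(c_1)$, and we apply the character $\chi$, which factors through this quotient. In each case (\ref{word}) identifies the leading coefficient.
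\end{proof}

For type II the rule is to write $g,g^{-1},g,\dots,g^{-1}$, from left to right, in place of the factors $\kappa$ in (\ref{Ku}).

\subsection{Spin chains}

We describe the first new boundary, at $k=2$, where the space at each site has dimension $n^2-1$. Since $\RR(u)$ is a TL map, its eigenvalues are those known for $n=2$ \cite{Ji}. Let $P_l$ be the projector on $V_l\subset V_2\otimes V_2$. After normalization,
\[
\RR(u)=P_4+\frac{\omega(q^2/u)}{\omega(q^2u)}\Big(P_2+\frac{\omega(q/u)}{\omega(qu)}P_0\Big).
\]
For type II, formula (\ref{Ku}) gives $g_1\check R(u^2)g_1^{-1}$. After normalization this is the regular solution
\[
K(u)=\I+\frac{\omega(u^2)}{\omega(qu^2)}\,X^g\quad\text{on }V_2,\qquad K(1)=\I .
\]

We take this matrix at the left end and leave the right end free \cite{MN1}. Sklyanin's construction \cite{Sk} gives the Hamiltonian $\sum_j\RR'_{j,j+1}(1)+\frac12K'_1(1)$ up to a constant, that is,
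\begin{equation}\label{H}
H=-2\sum_{j=1}^{N-1}\Big(\frac{q^2+q^{-2}}{q^2-q^{-2}}\,(P_2+P_0)+\frac{q+q^{-1}}{q-q^{-1}}\,P_0\Big)_{j,j+1}+\frac{2}{q-q^{-1}}\,(X^g)_1 .
\end{equation}
The boundary term has rank one on the first site. It contains an arbitrary matrix $g$ subject only to (\ref{G}). When $g^2$ is not scalar, the constant limit of $K(u)$ is not fused from any scalar $K$-matrix of the original chain. For $b=\I$ and unitary $g$, such as $g=g_0$, the Hamiltonian is Hermitian.

We have not classified the solutions of (\ref{FRE}), nor those of (\ref{RE}) at roots of unity, and we have not computed the spectrum of (\ref{H}).

\begin{thebibliography}{99}

\bibitem{Ku} P.P. Kulish; \emph{On spin systems related to the Temperley-Lieb algebra}, J. Phys. A {\bf 36} (2003), L489.

\bibitem{Ch} I.V. Cherednik; \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. {\bf 61} (1984), 977.

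\bibitem{Sk} E.K. Sklyanin; \emph{Boundary conditions for integrable quantum systems}, J. Phys. A {\bf 21} (1988), 2375.

\bibitem{AKR} J. Avan, P.P. Kulish, G. Rollet; \emph{Reflection $K$-matrices related to Temperley-Lieb $R$-matrices}, arXiv:1012.3012.

\bibitem{LS} A. Lima-Santos; \emph{On the ${\cal U}_q[sl(2)]$ Temperley-Lieb reflection matrices}, arXiv:1011.2891. See also \emph{Temperley-Lieb $K$-matrices}, arXiv:1101.0540.

\bibitem{AKR2} J. Avan, P.P. Kulish, G. Rollet; \emph{Reflection matrices from Hadamard-type Temperley-Lieb $R$-matrices}, arXiv:1307.7608.

\bibitem{KRS} P.P. Kulish, N.Yu. Reshetikhin, E.K. Sklyanin; \emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys. {\bf 5} (1981), 393.

\bibitem{dL} M. de Leeuw, T. Franzini, A. Holguin, V. Posch; \emph{Temperley-Lieb and Fusion}, arXiv:2612.02611.

\bibitem{MN2} L. Mezincescu, R.I. Nepomechie; \emph{Fusion procedure for open chains}, J. Phys. A {\bf 25} (1992), 2533.

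\bibitem{KS} P.P. Kulish, E.K. Sklyanin; \emph{Algebraic structures related to reflection equations}, J. Phys. A {\bf 25} (1992), 5963; hep-th/9209054.

\bibitem{DKM} J. Donin, P.P. Kulish, A.I. Mudrov; \emph{On universal solution to reflection equation}, arXiv:math/0210242.

\bibitem{KSS} P.P. Kulish, R. Sasaki, C. Schwiebert; \emph{Constant solutions of reflection equations and quantum groups}, J. Math. Phys. {\bf 34} (1993), 286; hep-th/9205039.

\bibitem{KL} L.H. Kauffman, S.L. Lins; \emph{Temperley-Lieb Recoupling Theory and Invariants of 3-Manifolds}, Princeton University Press (1994).

\bibitem{MV} G. Masbaum, P. Vogel; \emph{3-valent graphs and the Kauffman bracket}, Pacific J. Math. {\bf 164} (1994), 361.

\bibitem{LZ} G.I. Lehrer, R.B. Zhang; \emph{Strongly multiplicity free modules for Lie algebras and quantum groups}, J. Algebra {\bf 306} (2006), 138.

\bibitem{Ma} S. Majid; \emph{Foundations of Quantum Group Theory}, Cambridge University Press (1995).

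\bibitem{Gr} P. Grossman; \emph{Forked Temperley-Lieb algebras and intermediate subfactors}, J. Funct. Anal. {\bf 247} (2007), 477.

\bibitem{DCY} K. De Commer, M. Yamashita; \emph{Tannaka-Krein duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. {\bf 708} (2015), 143.

\bibitem{AK} S. Ariki, K. Koike; \emph{A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math. {\bf 106} (1994), 216.

\bibitem{LM} D. Levy, P. Martin; \emph{Hecke algebra solutions to the reflection equation}, J. Phys. A {\bf 27} (1994), L521.

\bibitem{BR} A. Babichenko, V. Regelskis; \emph{On boundary fusion and functional relations in the Baxterized affine Hecke algebra}, arXiv:1305.1941.

\bibitem{Ji} M. Jimbo; \emph{A $q$-difference analogue of $U(\mathfrak g)$ and the Yang-Baxter equation}, Lett. Math. Phys. {\bf 10} (1985), 63.

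\bibitem{MN1} L. Mezincescu, R.I. Nepomechie; \emph{Integrability of open spin chains with quantum algebra symmetry}, Int. J. Mod. Phys. {\bf A6} (1991), 5231.

\end{thebibliography}
\end{document}
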